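# A quadratic dispersion relation for the broken-bond wavenumber of Laplacian eigenvectors on disordered networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** The fraction $K$ of edges across which a Laplacian eigenvector changes sign was recently proposed as a wavenumber for networks without symmetry [P. A. Rikvold, arXiv:2604.26599]. Numerical results suggested that the eigenvalue $\lambda$ keeps the convex small-$K$ form that it has on a chain. We prove that $\lambda=K^{2+o(1)}$ as $\lambda\to0$, in every dimension, on networks that have Gaussian large-scale diffusion and independent random vertex weights. The randomness may be as weak as any power of $\lambda$. The estimate is uniform in the size of the network, and it covers localized as well as extended eigenvectors. The expected number of exceptions per vertex is smaller than any power of $\lambda$. The main step is a Harnack inequality for sign-changing eigenvectors. We apply the result to lattices and to supercritical percolation clusters, a standard model of a porous material. Two exactly analyzed graphs show that neither hypothesis can be dropped.

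## I. Introduction

A dispersion relation pairs the rate of a relaxing or oscillating mode with its wavenumber. On an irregular network the rates are eigenvalues $\lambda$ of a graph Laplacian, but no symmetry supplies the wavenumbers. Rikvold [1] adapted the volume-to-interface ratio of Debye *et al.* [2] to this problem. If $M_{\rm b}$ of the $M$ edges join vertices where an eigenvector has different signs ("broken bonds"), its wavenumber and length scale are

$$K=M_{\rm b}/M,\qquad \xi=2/K. \tag{1}$$

On a chain this gives $\lambda=1-\cos\pi K\simeq\pi^2K^2/2$. Reference [1] expects extended eigenvectors of other networks to retain this convex form, and supports the expectation with numerical results for graphs of up to 758 vertices. The obstacle to a proof is that $K$ counts all edges equally, including those where the eigenvector is exponentially small.

Earlier rigorous results do not fix the exponent. On a connected graph with $N$ vertices, a nowhere-vanishing eigenvector of a simple eigenvalue, with $k$ eigenvalues below it, satisfies $k\le M_{\rm b}\le k+M-N+1$ [3,4]. On a $d$-dimensional lattice this confines $K$ only between order $\lambda^{d/2}$ and order one. More precise information is available for dense random matrices [5] and for random regular and related tree-like graphs [6–8], which have no long-wavelength regime.

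In the continuum, $K\asymp\sqrt\lambda$ corresponds to Yau's conjecture on nodal sets. It holds for analytic metrics [9]. For smooth metrics the lower bound holds [10], while a recent preprint reports violations of the upper bound by a power of $\lambda$ [11]. Nodal estimates have also been obtained for rapidly oscillating periodic media [12–14]. We know of no published estimate with the correct exponent for disordered networks in $d\ge2$ that is uniform in their size.

Here we prove such an estimate. Section II defines the networks (II A), states the result (II B), and proves it (II C–II F). Section III treats lattices and porous media (III A), a ladder with two tails (III B), and a double tree (III C). Section IV contains a summary and conclusions. Three analytic estimates are proved in the Appendix.

## II. Concepts and Methods

### A. Weighted graphs and diffusive networks

Fix a dimension $d\ge1$ and constants $\Lambda\ge2$ and $\kappa,\alpha>0$. A *network* is a finite connected graph with degrees at most $\Lambda$, edge weights $a_{xy}\in(0,\Lambda]$, and vertex weights, or *masses*, $m_x\in[1/\Lambda,\Lambda]$. We study

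$$\mathbf Lw=\lambda\,\mathbf m w,\qquad (\mathbf Lw)(x)=\sum_y a_{xy}\,[w(x)-w(y)], \tag{2}$$

where $\mathbf m$ is the diagonal matrix of masses. The walk-normalized Laplacian $\mathbf W$ of Ref. [1] is the case $a_{xy}=1$, $m_x=\deg x$.

We consider eigenvalues in the window $I_R=[R^{-2}/2,\,R^{-2}]$, so that the large parameter $R$ is the nominal wavelength. The disorder hypothesis is:

**(M)** The masses are independent, with probability densities bounded by $R^\alpha$.

An example is $m_x=\deg x+\tau\omega_x$, with $\omega_x$ uniform on $[0,1]$ and $R^{-\alpha}\le\tau\le1$. This is $\mathbf W$ with a weak random self-loop at each vertex. Self-loops are not counted in $M$.

For the geometric hypothesis, define a *medium* to be a possibly infinite graph with the same bounds on degrees and edge weights, whose vertices have positions in $\mathbb R^d$. A unit ball contains at most $\Lambda$ vertices, and edges have length at most $\Lambda$. Let $p_t(x,y)$ be the kernel of $e^{-t\mathbf L}$ on the medium, and let

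$$q_t(z)=\theta^{-1}(2\pi\sigma^2t)^{-d/2}e^{-|z|^2/(2\sigma^2t)}.$$

Given $\varepsilon>0$, a cube $P$ of side $R^2$ is *diffusive* if, for some $\theta,\sigma\in[1/\Lambda,\Lambda]$:

**(D1)** Every ball of radius $r\ge R^\varepsilon$ inside $P$ contains at least $r^d/\Lambda$ vertices.

**(D2)** For every vertex $x\in P$ and $R^{2\varepsilon}\le t\le R^2$, we have $\sum_y|p_t(x,y)-q_t(x-y)|\le t^{-\kappa}$.

A *patch* of a network is an induced subgraph that copies the part of a medium inside a diffusive cube. It may be joined to the rest of the network only within distance $\Lambda$ of the surface of the cube. A network is *$(R,\varepsilon)$-diffusive* if disjoint patches cover all but at most $N/R$ of its vertices. Different patches may come from different media, and the uncovered part is arbitrary.

### B. The dispersion relation

**Theorem 1.** *Let $0<\varepsilon\le1/10$ and $\nu>0$. There is $R_0=R_0(d,\Lambda,\kappa,\alpha,\varepsilon,\nu)$ with the following property. If $R\ge R_0$, the network is $(R,\varepsilon)$-diffusive, and (M) holds, then the expected number of eigenvalues in $I_R$ with an eigenvector violating*

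$$R^{-1-7d\varepsilon}\le K\le R^{-1+7\varepsilon} \tag{3}$$

*is at most $NR^{-\nu}$.*

The threshold $R_0$ does not depend on $N$, and nothing is assumed about localization.

Throughout the proof, $R$ is large. The constants $C,c>0$ depend only on the six parameters of $R_0$, and all $o(1)$ terms are uniform as $R\to\infty$. Cubes are closed and parallel to the axes, and $sQ$ is the concentric dilation of $Q$ by $s$. We fix, in this order,

$$b=4d+2\alpha+\nu+4,\quad B=4(b+d),\quad \eta=\frac{\varepsilon}{3B},\quad \gamma=2^{-1/\eta},$$

and define $\beta$ by $(3/4)^\beta=\gamma$.

### C. From eigenvectors to Green functions

For $E\in I_R$ and a vertex $x_0$, put

$$G=(\mathbf L-E\mathbf m)^{-1},\qquad g=G(\cdot,x_0).$$

Almost surely, $G$ exists and has no zero entry. Indeed, the determinant and cofactors are polynomials in the masses. None vanishes identically, because $(\mathbf L+E)^{-1}$ has positive entries on a connected graph.

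Call $g$ a *wave* if $\mathbf Lg=E\mathbf m'g$ at every vertex, for some masses $m'_x\in[1/\Lambda,\Lambda]$. Our first lemma is a form of spectral averaging [15].

**Lemma 2.** *The expected number of exceptions in Theorem 1 is at most*

$$\Lambda R^\alpha N\sup_{E,x_0}\mathbb P\big(g\text{ is a wave and violates (3)}\big).$$

*Proof.* Fix all masses except $m_{x_0}=s$. Suppose $w$ and $w'$ are eigenvectors for two values $s\ne s'$, with the same eigenvalue $E>0$. Symmetry of $\mathbf L$ gives $(s-s')w(x_0)w'(x_0)=0$. Thus at most one value $s(E)$ admits an eigenvector $w^E$ with $w^E(x_0)\ne0$.

A degenerate eigenvalue has an eigenvector vanishing at $x_0$. It therefore lies in the finite spectrum of the problem with a Dirichlet condition at $x_0$, which does not depend on $s$. Outside the finitely many corresponding values $s(E)$, every positive eigenvalue with an eigenvector not vanishing at $x_0$ is simple. Since $x_0$ is arbitrary, all positive eigenvalues are almost surely simple.

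Normalize eigenvectors by $\sum_xm_xw_j(x)^2=1$. The ordered eigenvalues are Lipschitz in $s$, and $d\lambda_j/ds=-\lambda_jw_j(x_0)^2$ where they are simple. Changing variables from $s$ to $\lambda_j$ gives

$$\int_{1/\Lambda}^{\Lambda} ds\sum_jw_j(x_0)^2\,\mathbf 1[\lambda_j\in I_R,\ w_j\text{ violates (3)}]\le\int_{I_R}\frac{dE}{E}\,\chi(E).$$

Here $\chi(E)$ indicates that $s(E)\in[1/\Lambda,\Lambda]$ exists and that $w^E$ violates (3).

For the actual value of $m_{x_0}$, the vector $(\mathbf L-E\mathbf m)w^E$ is supported at $x_0$. Hence, when $\chi(E)=1$, the vector $g$ is almost surely a nonzero multiple of $w^E$. It is then a wave that violates (3). Multiply the inequality by $\Lambda R^\alpha$, which bounds $m_{x_0}$ times its density. Average over the other masses, sum over $x_0$, and use $\int_{I_R}dE/E<1$. ∎

Now fix $E$ and $x_0$. Call a patch *good* if all its vertices $x,z$ satisfy

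$$|G(x,z)|\le R^b,\qquad |G(x,z)\,g(z)|\le R^b|g(x)|. \tag{4}$$

**Lemma 3.** *A patch fails to be good with probability at most $CR^{-\alpha-\nu-2}$.*

*Proof.* We use one-site averaging, as in Ref. [16]. The variable $v=Em_z$ has density at most $2R^{\alpha+2}$. By Cramer's rule, $G(x,y)$ is a ratio of two affine functions of $v$, and $\partial_vG(x,y)=G(x,z)G(z,y)$. Therefore

$$\left|\frac{G(x,z)G(z,y)}{G(x,y)}\right|\le\frac1{|v-v_1|}+\frac1{|v-v_2|},$$

where $v_1,v_2$ do not depend on $v$. A term is absent if the corresponding affine function is constant. Also, $|G(z,z)|=1/|v-v_2|$.

Each of these two quantities exceeds $R^b$ with probability at most $CR^{\alpha+2-b}$. The choice $y=x_0$ gives the second inequality in (4). The choice $y=x$ gives $G(x,z)^2\le R^b|G(x,x)|\le R^{2b}$. A union bound over the $CR^{4d}$ pairs completes the proof. ∎

Since $G$ is symmetric, (4) implies that in a good patch

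$$|G(x,z)|\ge R^{-d}\quad\Longrightarrow\quad R^{-b-d}\le|g(x)/g(z)|\le R^{b+d}. \tag{5}$$

The rest of the argument is deterministic.

### D. Regular cubes

Let $\Omega$ be a cube in a patch, farther than $\Lambda$ from its surface. A *local solution* on $\Omega$ is a function $u$ with $|\mathbf Lu|\le\Lambda R^{-2}|u|$ at the vertices of $\Omega$. We measure its size near a cube $Q$ by a maximal function of Peetre type [17],

$$\Phi(Q)=\sup_{s\ge1}\ s^{-\beta}\max_{x\in sQ\cap\Omega}|u(x)|.$$

Call $Q$ *regular* for $u$ if $\max_{(3/2)Q\cap\Omega}|u|\ge\gamma\Phi(Q)$.

If $Q'\subset Q$, then $sQ'\subset sQ$ for $s\ge1$, so $\Phi(Q')\le\Phi(Q)$. If $Q'\subset Q$ has half the side of $Q$, then $sQ'\subset\frac{s+1}2Q$. Treating $s\le2$ and $s\ge2$ separately gives, for such $Q'$,

$$Q\text{ not regular}\quad\Longrightarrow\quad\Phi(Q')\le\gamma\,\Phi(Q). \tag{6}$$

We call $Q$ *admissible* for $u$ if its side $\ell$ lies in $[R^\varepsilon,R^{1-\varepsilon}]$, if $(\ln R)^3Q\subset\Omega$, and if $Q$ contains a vertex $x$ with $0<\max_\Omega|u|\le R^B|u(x)|$.

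For an admissible $Q$, the values $\Phi(2^jQ)$ increase with $j$ by a total factor of at most $R^B$. By (6),

$$\#\{j\ge1:\ 2^jQ\text{ is not regular}\}\le\eta B\log_2R=\tfrac13\varepsilon\log_2R. \tag{7}$$

On a regular cube, a local solution resembles an analytic function.

**Lemma 4.** *There is a family $\mathcal F$ of entire functions on $\mathbb C^d$, real on $\mathbb R^d$, with the following properties. It is independent of $R$, is compact under locally uniform convergence, and does not contain $0$. If $Q$ is admissible and regular for $u$, with center $x_Q$ and side $\ell$, then*

$$F(\zeta)=\frac1{\Phi(Q)}\sum_{y\in\Omega}q_{\ell^2}(x_Q+\ell\zeta-y)\,u(y) \tag{8}$$

*belongs to $\mathcal F$, and for all vertices $x\in(\ln R)Q$,*

$$\frac{u(x)}{\Phi(Q)}=F\Big(\frac{x-x_Q}{\ell}\Big)+o(1). \tag{9}$$

The proof is in Appendix 2. By compactness, the members of $\mathcal F$ are uniformly Lipschitz on every fixed bounded set.

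### E. A Harnack inequality for sign-changing functions

The classical Harnack inequality compares the values of a positive solution. The following version needs no sign condition, and it applies however small $g$ is on the patch.

**Proposition 5.** *In a good patch, let $Q_*$ be a cube of side $R^{1-3\varepsilon}$ whose center is at least $R$ from the surface. Then*

$$\max_{Q_*}|g|\le R^B\min_{Q_*}|g|.$$

*Proof.* Put $\rho=R^{1-\varepsilon}$. Let $U$ be the set of vertices in the cube of side $\rho$ concentric with $Q_*$. We first link every $x\in U$ to the boundary of $U$.

Take $t=C\rho^2$ with $C$ large. By (D2), $\sum_{y\in U}p_t(x,y)\le1/2$ for all $x\in U$. The semigroup of the Dirichlet restriction $\mathbf L_U$ is dominated by $p_t$. Thus $\mathbf L_U^{-1}$ has nonnegative entries and row sums at most $2t$. Since $Et\to0$, the series

$$\psi=\sum_{k\ge0}(E\,\mathbf L_U^{-1}\mathbf m)^k\,\mathbf 1$$

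converges, with $1\le\psi\le2$. Extended by $1$ outside $U$, it solves $\mathbf L\psi=E\mathbf m\psi$ in $U$. Green's identity gives

$$1\le\psi(x)=\sum_{v\in U,\ v'\notin U}a_{vv'}\big[G(v,x)\psi(v')-\psi(v)G(v',x)\big].$$

The sum has at most $C\rho^d$ terms. Hence some endpoint $y$ of an edge leaving $U$ satisfies $|G(x,y)|\ge c\rho^{-d}\ge R^{-d}$.

Now take $x,x'\in Q_*$, with corresponding vertices $y,y'$. The functions $u=G(\cdot,y)$ and $u'=G(\cdot,y')$ are local solutions on the concentric cube $\Omega$ of side $\rho/2$. By (4), the cubes $2^jQ_*$ with $0\le j\le\varepsilon\log_2R$ are admissible for both. By (7), one of them, $Q$, is regular for both. Let $\ell$ be its side, and let $F,F'$ be given by Lemma 4.

A product of two nonzero entire functions cannot vanish throughout a real cube. By compactness of $\mathcal F$, the unit cube centered at $0$ contains a ball of radius $c$ on which $|F|,|F'|\ge c$. By (D1), the corresponding ball of radius $c\ell$ in $Q$ contains a vertex $z$. Equation (9) yields

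$$|G(z,y)|\ge c\,\Phi(Q)\ge c\,|G(x,y)|\ge c\rho^{-d}\ge R^{-d},$$

and the same bound holds for $G(z,y')$. Apply (5) to the four links of the sequence $x,y,z,y',x'$. This gives $|g(x')|\le R^{4(b+d)}|g(x)|$. ∎

### F. Counting broken bonds

**Proposition 6.** *If $g$ is a wave, the number of its broken bonds meeting a good patch is at most $CR^{2d-1+6\varepsilon}$. The number lying inside the patch is at least $cR^{2d-1-7(d-1)\varepsilon}$.*

*Proof of the upper bound.* We use a covering across scales, in the spirit of Refs. [12,18]. It needs the following fact, proved in Appendix 3.

> **(Z)** There are $\delta>0$ and a finite set $\mathcal A$ of powers of two, all at least $2$, such that each $F\in\mathcal F$ has an $A\in\mathcal A$ with this property. When the unit cube centered at $0$ is divided into $A^d$ equal subcubes $Q'$, all but at most $A^{d-1+\eta}$ of them satisfy $|F|\ge\delta$ on $3Q'$.

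Let $Q_1$ have side $\ell_1=R^{1-4\varepsilon}$ and center at least $R$ from the surface. Let $\Omega$ be the concentric cube of side $R^{1-3\varepsilon}$, and put $\mu=\min_\Omega|g|$. The wave $g$ is a local solution on $\Omega$. By Proposition 5, every subcube of $Q_1$ that has side at least $R^\varepsilon$ and contains a vertex is admissible.

Let $N_{\rm b}(Q)$ count the vertices in $Q$ that are endpoints of broken bonds. We claim that each dyadic subcube $Q$ of $Q_1$, of side $\ell\ge1$, satisfies

$$N_{\rm b}(Q)\le C_1R^\varepsilon\,\ell^{\,d-1+\eta}\,[\Phi(Q)/\mu]^\eta. \tag{10}$$

We may assume that $Q$ contains a vertex, so that $\Phi(Q)\ge\mu$. For $\ell<R^\varepsilon$, the bound $N_{\rm b}(Q)\le C\ell^d$ proves (10) and fixes $C_1$. For larger cubes we use induction on the side.

- If $Q$ is not regular, apply (10) to its $2^d$ children. By (6), the sum of their bounds is at most the desired bound times $2^d\,2^{-(d-1+\eta)}\gamma^\eta=2^{-\eta}<1$.
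- If $Q$ is regular, subdivide it according to (Z). Whenever $|F|\ge\delta$ on the rescaled $3Q'$, Eq. (9) shows that $g$ has one sign on $3Q'$. The side of $Q'$ exceeds $\Lambda$, so $N_{\rm b}(Q')=0$. At most $A^{d-1+\eta}$ subcubes remain, each with $\Phi(Q')\le\Phi(Q)$. Summing their bounds gives (10).

Since $\Phi(Q_1)\le R^B\mu$ and $(B+1)\eta<\varepsilon$, we obtain

$$N_{\rm b}(Q_1)\le R^{2\varepsilon}\ell_1^{d-1}=R^{-1+6\varepsilon}\ell_1^{\,d}.$$

At most $CR^{2d}/\ell_1^d$ such cubes cover the patch, apart from a surface layer of width $2R$. That layer contains at most $CR^{2d-1}$ vertices. Degrees are bounded, so the upper bound follows.

*Proof of the lower bound.* Let $S\ge2$ be a large constant. Let $Q_2$ be a cube of side $SR$, with $3Q_2$ inside the patch. We proceed in four steps.

*Step 1: $g$ takes both signs in $Q_2$.* Otherwise, choose a cutoff $\phi$ that equals $1$ on $\frac12Q_2$, vanishes outside $\frac34Q_2$, and has Lipschitz constant $C/(SR)$. On an edge with $g(x)g(y)>0$,

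$$[g(x)-g(y)]\left[\frac{\phi(x)^2}{g(x)}-\frac{\phi(y)^2}{g(y)}\right]\le[\phi(x)-\phi(y)]^2.$$

Summing over edges with their weights gives

$$E\sum_xm'_x\phi(x)^2\le\sum_{\{x,y\}}a_{xy}[\phi(x)-\phi(y)]^2.$$

By (D1), this implies $cR^{-2}(SR)^d\le C(SR)^{d-2}$, which is false for large $S$.

*Step 2: segments locate broken bonds.* Consider a segment in $2Q_2$ with vertices of opposite signs within $R^\varepsilon$ of its two ends. Mark points along it at spacing at most $R^\varepsilon$. By (D1), each has a vertex within $R^\varepsilon$. Hence there are vertices $v,v'$ of opposite signs, within $R^\varepsilon$ of the segment, with $|v-v'|\le3R^\varepsilon$.

We claim that a broken bond has an endpoint within $R^\varepsilon(\ln R)^2$ of $v$ or $v'$. Suppose not. Let $f=\operatorname{sgn}g$ on the patch and $f=0$ elsewhere in the medium, and take $t=R^{2\varepsilon}$. Then $\mathbf Lf$ vanishes within that distance of $v$ and $v'$. The tail bound (A2) and the identity (A3) of the Appendix give $e^{-t\mathbf L}f=f+o(1)$ at both vertices. The two values of $e^{-t\mathbf L}f$ therefore differ by $2-o(1)$.

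However, (D1) and (D2) imply $\sum_y\min\{p_t(v,y),p_t(v',y)\}\ge c$. The difference is thus at most $2-2c$, a contradiction.

*Step 3: both signs fill large balls.* Steps 1 and 2 supply such a pair $v,v'$ within $R^\varepsilon$ of $Q_2$. Let $\Omega$ be the cube of side $R^{1-3\varepsilon}$ centered at $v$. By Proposition 5 and (7), there is an admissible regular cube $Q$ centered at $v$, with side $\ell\in[R^{1-5\varepsilon},R^{1-4\varepsilon}]$. The values $g(v)$ and $g(v')$ have opposite signs, and $|v-v'|=o(\ell)$. Hence (9) gives $F(0)=o(1)$.

By regularity, some vertex $x_+\in\frac32Q$ has $|g(x_+)|\ge\gamma\Phi(Q)$. Changing the overall sign if necessary, assume $g(x_+)>0$. By (9) and the Lipschitz bound, $g\ge\gamma\Phi(Q)/2$ on a ball of radius $c\ell$ about $x_+$. By (D1), this ball contributes at least a constant $c_1>0$ to the sum (8) for $F(0)$.

For a large constant $S'$, the vertices outside $S'Q$ contribute at most $c_1/4$ in absolute value. This follows from the definition of $\Phi$ and the Gaussian decay of $q_{\ell^2}$. The total Gaussian weight is at most $C$, and $F(0)=o(1)$. Therefore some vertex $x_-\in S'Q$ satisfies $g(x_-)\le-c\,\Phi(Q)$. Using (9) again, $g<0$ on a ball of radius $c\ell$ about $x_-$.

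*Step 4: many disjoint crossings.* Translate the segment from $x_+$ to $x_-$ perpendicularly to itself, keeping its ends within half the radius of the two balls. We can choose at least $c(\ell R^{-2\varepsilon})^{d-1}$ translates at mutual distances at least $R^{2\varepsilon}$. For $d=1$ we use the segment itself. By Step 2, each translate has a broken bond within $2R^\varepsilon(\ln R)^2$ of it, and these bonds are distinct.

Thus $2Q_2$ contains at least $cR^{(1-7\varepsilon)(d-1)}$ broken bonds. The patch contains at least $cR^d$ disjoint cubes $3Q_2$, which proves the lower bound. ∎

*Proof of Theorem 1.* By Lemma 3 and Markov's inequality, the fraction of patches that are not good is at most $1/R$, except with probability $CR^{-\alpha-\nu-1}$. Each patch has between $cR^{2d}$ and $CR^{2d}$ vertices, and $cN\le M\le CN$.

Outside the exceptional event, the uncovered vertices and the patches that are not good meet at most $CN/R$ edges. If $g$ is a wave, Proposition 6 then gives

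$$cR^{-1-7(d-1)\varepsilon}\le K\le CR^{-1+6\varepsilon},$$

which implies (3). By Lemma 2, the expected number of exceptions is at most $CNR^{-\nu-1}\le NR^{-\nu}$. ∎

## III. Applications

### A. Lattices and porous media

Give the bonds of $\mathbb Z^d$, $d\ge2$, independent, identically distributed weights in $\{0\}\cup[a_0,1]$, where $a_0>0$. Suppose the probability of a nonzero weight exceeds the percolation threshold. This includes the full lattice, random conductance networks, and unweighted percolation clusters.

Take as the network the largest open cluster in a box of side $n$. Let $m_x=\deg x+\tau\omega_x$, with any fixed $\tau\in(0,1]$ and with $\omega_x$ independent and uniform on $[0,1]$.

**Corollary 7.** *For all $\delta,\nu>0$ there is $\lambda_*>0$ such that the following holds for $\lambda\le\lambda_*$ and every $n$. The expected number of eigenvalues $\lambda_j\in[n^{-1/2},\lambda]$ with an eigenvector violating*

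$$\lambda_j^{1/2+\delta}\le K\le\lambda_j^{1/2-\delta} \tag{11}$$

*is at most $n^d\lambda^\nu$.*

*Proof.* The medium is the infinite cluster. We use Theorem 1 of Dario and Gu [19], with their exponent parameter equal to $1/4$. It provides $s>0$ and random times $T(x)$ with $\mathbb P(T(x)\ge t)\le Ce^{-t^s/C}$. For $x,y$ in the infinite cluster and $t\ge\max\{T(x),|x-y|\}$,

$$|p_t(x,y)-q_t(x-y)|\le Ct^{-d/2-1/4}e^{-|x-y|^2/(Ct)}.$$

Sum over $y$, using (A1) with $\ell=\sqrt t$ for $|x-y|>t$. This gives (D2) with $\kappa=1/5$ whenever $T(x)\le R^{2\varepsilon}$ throughout the cube.

We also use two standard facts about supercritical percolation [20–22]. Each holds except with probability $Ce^{-r^s/C}$, for some $s>0$.

1. A given ball of radius $r$ contains at least $cr^d$ vertices of the infinite cluster.
2. A given box of side $r$ contains exactly one open cluster of diameter at least $r^{1/4}$.

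By union bounds, a given cube of side $R^2$ is diffusive except with probability smaller than any power of $1/R$. The two facts also show that, with such a probability of failure for $R\le n^{1/4}$, the network has at least $cn^d$ vertices and agrees with the infinite cluster at distance more than $n^{1/4}$ from the faces.

Pack this interior region with disjoint cubes of side $R^2$, leaving a fraction $O(R^{-2})$ of the box uncovered. By Markov's inequality, at most a fraction $R^{-2}$ of the cubes fail to be diffusive, again except with probability smaller than any power of $1/R$. The network is then $(R,\varepsilon)$-diffusive.

Apply Theorem 1 conditionally on the bonds, with $\varepsilon=\min\{1/10,\delta/(7d)\}$ and with $2\nu+2$ in place of $\nu$. Summing over the windows $R^{-2}=2^{-i}\lambda\ge n^{-1/2}$, $i\ge0$, proves the claim. ∎

The exceptions are rare among the eigenvalues considered. Trial functions with disjoint supports of width $C\lambda^{-1/2}$ in the patches produce at least $cN\lambda^{d/2}$ eigenvalues below $\lambda$. Cutting a spanning tree into connected pieces of size about $cn^{1/4}$ shows that only $O(Nn^{-1/4})$ lie below $n^{-1/2}$. In the limit $n\to\infty$, the exceptional *fraction* is therefore smaller than any power of $\lambda$.

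There is also a statement without exceptions. Choose $\lambda=n^{-\delta'}$, with $0<\delta'<1/2$, and $\nu>d/\delta'$. Then, with probability tending to one, *every* eigenvector with eigenvalue in $[n^{-1/2},n^{-\delta'}]$ satisfies (11).

### B. Ladder with two tails

Without disorder the conclusion can fail, even for extended eigenvectors. We use the "roach" graph of Guattery and Miller [23]. Two chains have vertices $(j,\pm)$, $1\le j\le2n$, and rungs join $(j,+)$ to $(j,-)$ for $j\le n$. All edge weights are one, and $M=5n-2$.

For $n\ge R^4$ this network is diffusive with $d=1$. The chain obeys the classical local limit theorem, and the kernel of the ladder is that of the chain multiplied by $(1\pm e^{-2t})/2$.

Take $m_x=\deg x$, exactly as in Ref. [1]. An antisymmetric eigenvector $w(j,\pm)=\pm f_j$ satisfies

$$f_2=(3-2\lambda)f_1,\qquad f_{j+1}=(4-3\lambda)f_j-f_{j-1}\quad(2\le j\le n).$$

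We may take $f_1>0$, since $f_1=0$ would force $w=0$. For $\lambda\le1/3$, induction gives $f_{j+1}\ge2f_j$ along the ladder. Every rung is broken, so

$$K>1/5,$$

however small $\lambda$ is. On the tails, $f_j\propto\cos[k(2n-j)]$ with $\lambda=1-\cos k$. The eigenvector is thus extended over half the graph.

Such eigenvectors are common. Imposing a Dirichlet condition at $j=n$ changes eigenvalue counts by $O(1)$. The tails contribute $nk/\pi+O(1)$ eigenvalues below $\lambda$ in each symmetry sector. The ladder contributes none in the antisymmetric sector. In the symmetric sector it contributes $nk'/\pi+O(1)$, where $\cos k'=1-3\lambda/2$. As $n\to\infty$ and then $R\to\infty$, the antisymmetric fraction in $I_R$ tends to

$$\frac1{2+\sqrt{3/2}}\approx0.31.$$

Theorem 1 shows that random self-loops of strength as small as $R^{-100}$ restore (3) for almost all eigenvectors in this window.

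### C. Double tree

Disorder alone is not sufficient either. Join the roots of two complete binary trees of equal depth by an edge [23], use unit edge weights, and let the masses satisfy (M).

The smallest positive eigenvalue is of order $1/N$. For the upper bound, use a trial function that is constant on each tree. For the lower bound, apply the Cauchy–Schwarz inequality along paths from one root, with weight $2^{j/2}$ at distance $j$. An edge at distance $j$ lies on at most $CN2^{-j}$ such paths, so

$$\sum_x|f(x)-f(\text{root})|^2\le CN\langle f,\mathbf Lf\rangle.$$

The argument of Lemma 2, applied to the property of having a zero, shows that the corresponding eigenvector almost surely vanishes nowhere. By Fiedler's theorem [3], it has exactly one broken bond. Hence $K=1/M\asymp\lambda$, and the dispersion is linear.

This is the smallest order possible for eigenvectors without zeros, as the next bound shows for the operator of Ref. [1].

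**Proposition 8.** *On an unweighted graph of maximum degree $\Delta$, every nowhere-vanishing eigenvector of $\mathbf W$ satisfies*

$$K\ge\frac{2\lambda}{\Delta(1+\lambda)+1}.$$

*Proof.* From each broken bond choose an endpoint where $|w|$ is smallest, and let $X$ be the set of chosen vertices. Their degrees sum to at most $\Delta M_{\rm b}$. Sum the identity $\lambda\deg x=\sum_{y\sim x}[1-w(y)/w(x)]$ over $x\notin X$.

An edge with both ends outside $X$ is unbroken, and contributes $2-r-1/r\le0$ for some $r>0$. An edge entering $X$ contributes at most $1$ if it is unbroken and at most $2$ if it is broken. Therefore $\lambda(2M-\Delta M_{\rm b})\le(\Delta+1)M_{\rm b}$. ∎

## IV. Summary and Conclusions

We have proved that the broken-bond wavenumber obeys $\lambda=K^{2+o(1)}$ on diffusive networks with weak random vertex weights. Equivalently, the Debye length is $\xi=\lambda^{-1/2+o(1)}$. This establishes the small-$K$ behavior expected in Ref. [1], at the level of the exponent, for networks of arbitrary size and dimension. It also covers weighted graphs and oscillation problems, two extensions proposed there. For oscillations, Eq. (2) has $\lambda=\omega^2$, and the result reads $\omega=K^{1+o(1)}$.

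The restriction to extended eigenvectors turns out to be neither necessary nor sufficient. The count in Proposition 6 holds on every good patch, including patches in the far tail of a localized eigenvector. Conversely, the ladder with two tails has extended eigenvectors with $K>1/5$ at arbitrarily small $\lambda$.

Several questions remain open. We determine the exponent but not a prefactor, and we have not removed the factor $\lambda^{o(1)}$. The proof needs continuous randomness in the vertex weights, so it does not cover a percolation cluster with exactly $m_x=\deg x$. Networks with many long shortcuts are not diffusive in our sense, and for them Proposition 8 gives only a lower bound.

## Appendix: Mathematical details

### 1. Tails of the heat kernel

We use the method of Davies [24]. Let $\ell\ge1$, and let $h\in\mathbb R^d$ have length $1/\ell$. The symmetric part of $e^{h\cdot x}\mathbf Le^{-h\cdot x}$ differs from $\mathbf L\ge0$ by a matrix with entries $-a_{xy}[\cosh(h\cdot(x-y))-1]$. This matrix has norm at most $C/\ell^2$. The conjugated semigroup therefore has $\ell^2$ operator norm at most $C$ up to time $\ell^2$. Choosing $h$ parallel to $x-y$ gives

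$$p_s(x,y)\le Ce^{-|x-y|/\ell},\qquad0\le s\le\ell^2. \tag{A1}$$

For $1\le\ell\le R$ and $0\le s\le\ell^2$, it follows that

$$\sum_{|y-x|>\ell(\ln R)^2}\big[p_s(x,y)+q_{\ell^2}(x-y)\big]\le CR^de^{-(\ln R)^2/2}, \tag{A2}$$

which is smaller than any power of $1/R$. We also use the identity

$$f-e^{-t\mathbf L}f=\int_0^te^{-s\mathbf L}\,\mathbf Lf\,ds. \tag{A3}$$

### 2. Proof of Lemma 4

Let $f$ equal $u$ on $\Omega$ and zero elsewhere in the medium. Write $\Phi=\Phi(Q)$ and $t=\ell^2$. Admissibility gives $|f|+|\mathbf Lf|\le CR^B\Phi$ everywhere.

Fix a vertex $x\in(\ln R)Q$. Every vertex within $\ell(\ln R)^2$ of $x$ lies in $3(\ln R)^2Q$, and its neighbors lie in $\Omega$. At such vertices,

$$|f|\le C(\ln R)^{2\beta}\Phi,\qquad|\mathbf Lf|\le CR^{-2}(\ln R)^{2\beta}\Phi.$$

By (A2), all more distant vertices contribute $o(\Phi)$ to the next two estimates. From (A3),

$$|f(x)-e^{-t\mathbf L}f(x)|\le CtR^{-2}(\ln R)^{2\beta}\Phi+o(\Phi).$$

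From (D2),

$$\Big|e^{-t\mathbf L}f(x)-\sum_yq_t(x-y)f(y)\Big|\le Ct^{-\kappa}(\ln R)^{2\beta}\Phi+o(\Phi).$$

Both right sides are $o(\Phi)$, because $R^{2\varepsilon}\le t\le R^{2-2\varepsilon}$. This proves (9).

Next, $|f(y)|\le\Phi\,(1+2|y-x_Q|/\ell)^\beta$, and every cube of side $\ell$ contains at most $C\ell^d$ vertices. The Gaussian sum (8) is therefore entire, with

$$|F(\zeta)|\le C(1+|\zeta|)^\beta e^{C|\operatorname{Im}\zeta|^2}.$$

Regularity and (9) give $\max_{[-3/4,3/4]^d}|F|\ge\gamma/2$. Let $\mathcal F$ consist of all entire functions that are real on $\mathbb R^d$ and satisfy these two bounds. It excludes $0$, and it is compact by Montel's theorem. ∎

### 3. Proof of (Z)

For $F\in\mathcal F$, the set $Z=\{F=0\}\cap[-1,1]^d$ is compact and semianalytic, of dimension at most $d-1$. We use the uniformization theorem [25, Theorem 0.1]: a closed subanalytic set is the image, under a proper real-analytic map, of a real-analytic manifold of the same dimension. Here that manifold is compact, so the map is Lipschitz. Thus $Z$ can be covered by $C_FA^{d-1}$ balls of radius $1/A$.

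For a sufficiently large power of two, $A=A_F$, at most $A^{d-1+\eta}$ of the cubes $3Q'$ meet $Z$. On the others, $|F|\ge2\delta_F$ for some $\delta_F>0$. The bound with $\delta_F$ holds on the same cubes for every function in a neighborhood of $F$. Finitely many such neighborhoods cover $\mathcal F$, which supplies $\mathcal A$ and $\delta$. ∎
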